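\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[On nondegenerate gradings and codimensions]
{On nondegenerate gradings and the codimensions of PI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Aljadeff and David: a group, finite or
not, which grades a PI-algebra $W$ nondegenerately in characteristic zero has an
abelian subgroup of index at most $\exp(W)^{K}$, where $K$ is an absolute
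constant. The original proof reduces this to Gluck's theorem on character degrees
by means of Kemer's theory and the structure of graded simple algebras. We make
the reduction using Schur's orthogonality relations and a count of products of
matrix units.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial identities have long been known to force large abelian subgroups.
Isaacs and Passman \cite{IP} showed that a group whose complex group algebra is
PI is abelian by finite. For finite groups, Gluck \cite{Glu} found an abelian
subgroup whose index is polynomial in the largest character degree. Aljadeff and
David \cite{AD} discovered that the group algebra may be replaced by any algebra
which the group grades nondegenerately. The purpose of this note is to simplify
the proof of their theorem.

Throughout, $W$ is an associative algebra, not necessarily unital, over a field
$F$ of characteristic zero. We write $c_n(W)$ for its codimensions and
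$\exp(W)=\lim c_n(W)^{1/n}$ for its exponent (see section \ref{sec:background}).

\begin{definition}
A grading $W=\bigoplus_{g\in G}W_g$ by a group $G$ is \textit{nondegenerate} if
$W_{g_1}\cdots W_{g_n}\neq 0$ for all $n\geq 1$ and all $g_1,\ldots,g_n\in G$.
\end{definition}

\begin{theorem}[Main theorem; Aljadeff and David]\label{thm:main}
There is an integer $K$ with the following property. If an arbitrary group $G$
grades a PI-algebra $W$ nondegenerately, then $G$ has an abelian subgroup $U$
such that $[G:U]\leq \exp(W)^K$.
\end{theorem}

Let us recall how this is proved in \cite{AD}, the only earlier proof known to
us. For a finite group $G$, let $b(G)$ be the largest degree of an irreducible
complex representation. The heart of the matter is the inequality
$b(G)\leq\exp(W)$, which appears there as $\exp(FG)\leq \exp(W)^2$. To reach it,
Aljadeff and David replace $W$ successively by a Grassmann envelope, a finite
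dimensional algebra, a $G$-simple algebra and a group algebra. These steps use
the graded version of Kemer's representability theorem \cite{AB}, Giambruno and
Zaicev's formula for the exponent \cite{GZ}, and the classification of
$G$-simple algebras \cite{BSZ}. Gluck's theorem then settles the finite case, and
three further reductions lead to arbitrary groups.

We use no structure theory of algebras. Instead we bound each codimension of $W$
directly.

\begin{theorem}\label{thm:codim}
Let a finite group $G$ grade a PI-algebra $W$ nondegenerately, and put $d=b(G)$.
Then for all positive integers $n$ and $k$,
\[
d^{\,nk}\leq (n+1)^{d^k}\,c_n(W)^{k+1}.
\]
Consequently $b(G)\leq \exp(W)$.
\end{theorem}

The idea is as follows. Evaluating multilinear monomials in $W$ gives a space of
functions on $\Sym(n)$ of dimension at most $c_n(W)$. Multiply such a function by
a matrix coefficient of $g_{\sigma(1)}\cdots g_{\sigma(n)}$ and project back to
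the space. Nondegeneracy supplies an eigenvector for this operator, so it bounds
the norm from below. Schur orthogonality computes the mean square of the norm
over $(g_1,\ldots,g_n)$, and the result is too small unless $c_n(W)$ is large.

This argument was suggested by Forster's lower bound for the rank of a matrix
with a given sign pattern \cite{For}. Forster first has to move a system of
vectors into a balanced position; here the action of $\Sym(n)$ does that for us.
Our count of products of matrix units uses the encoding of an Eulerian path by
the order of its exits from each vertex, as in \cite{AEB}.

We retain one deep result, Gluck's theorem, in the same role as in \cite{AD}. It
is a statement about finite groups alone, and it is applied once, after Theorem
\ref{thm:codim} has been proved. Any proof of the main theorem must quote or
reprove it (Example \ref{ex:gluck}).

Section \ref{sec:background} fixes notation and states the results we quote.
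Finite groups are treated in section \ref{sec:finite}. In section
\ref{sec:infinite} we reach all groups by one compactness argument. Section
\ref{sec:examples}, which is not needed for the proof, contains two examples.

\section{Background and notation}\label{sec:background}

\subsection{Codimensions}
For a tuple $a=(a_1,\ldots,a_n)$ of elements of a group or an algebra and for
$\sigma\in\Sym(n)$, we write
\[
a[\sigma]=a_{\sigma(1)}a_{\sigma(2)}\cdots a_{\sigma(n)}.
\]
The multilinear polynomials $\sum_\sigma\alpha_\sigma x[\sigma]$ in noncommuting
variables $x_1,\ldots,x_n$ form an $F$-space of dimension $n!$. Those which
vanish identically on $W$ form a subspace, whose codimension is $c_n(W)$. If $W$
is PI, then $c_n(W)^{1/n}$ is bounded \cite{Reg} and converges \cite{GZ}. We do
not need the convergence: the proof is unchanged if $\exp(W)$ is read as the
lower limit.

\begin{observation}\label{obs:sections}
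Let $G$ grade $W$ nondegenerately, let $H\leq G$, and let $\theta:H\to Q$ be a
surjective homomorphism. The subalgebra $W_H=\bigoplus_{h\in H}W_h$ is
nondegenerately $Q$-graded by the spaces $\bigoplus_{\theta(h)=q}W_h$, $q\in Q$.
It satisfies all identities of $W$, so $\exp(W_H)\leq\exp(W)$.
\end{observation}

\subsection{Schur orthogonality}
For complex matrices put $\langle X,Y\rangle=\tr(XY^*)$ and
$\|X\|^2=\langle X,X\rangle$. Every eigenvalue of $X$ has absolute value at most
$\|X\|$. The matrix units are denoted by $e_{ij}$.

Let $\rho$ be an irreducible unitary representation of degree $d$ of a finite
group $G$. Schur's relations say that the mean of
$\rho(h)_{ij}\overline{\rho(h)_{kl}}$ over $h\in G$ is
$\delta_{ik}\delta_{jl}/d$. Equivalently, every sesquilinear form $B$ on
$M_d(\C)$ satisfies
\begin{equation}\label{eq:schur}
\frac1{|G|}\sum_{h\in G}B(\rho(h),\rho(h))=\frac1d\sum_{i,j}B(e_{ij},e_{ij}).
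\end{equation}

\subsection{Two results on groups}
The first result depends on the classification of finite simple groups. The
second is elementary.

\begin{theorem}[Gluck \cite{Glu}]\label{thm:gluck}
There is an integer $K$ such that every finite group $G$ has an abelian subgroup
of index at most $b(G)^K$.
\end{theorem}

We fix such a $K$ and prove the main theorem with the same constant. By a result
of Cossey, Halasi, Mar\'oti and Nguyen \cite[Theorem 8]{CHMN}, one may take
$K=8$.

\begin{lemma}[B. H. Neumann \cite{Neu}]\label{lem:neumann}
No group is a union of finitely many cosets of subgroups of infinite index.
\end{lemma}

\section{Proof of the main theorem: finite groups}\label{sec:finite}

In this section a finite group $G$ grades a PI-algebra $W$ nondegenerately. We
fix $n\geq1$, and $\sigma,\tau,\pi$ range over $\Sym(n)$. The space
$\C^{\Sym(n)}$ of complex functions on $\Sym(n)$ carries its standard inner
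product. The first lemma contains everything we need to know about $W$.

\begin{lemma}\label{lem:projection}
There is an orthogonal projection $P=(p_{\sigma,\tau})$ of $\C^{\Sym(n)}$, of
rank $r$ with $1\leq r\leq c_n(W)$, such that:
\begin{enumerate}
\item[(i)] for every $g\in G^n$, the image of $P$ contains a nonzero function
supported in $\{\sigma: g[\sigma]=g[\id]\}$;
\item[(ii)] $|p_{\sigma,\tau}|\leq r/n!$ for all $\sigma,\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $g\in G^n$ choose $w_i\in W_{g_i}$ with $w[\id]\neq0$. Choose also a
linear functional $\lambda:W\to F$ with $\lambda(w[\id])=1$ which vanishes on
$W_h$ for all $h\neq g[\id]$. Put
\[
\varphi_{g,\pi}(\sigma)=\lambda(w[\pi\sigma]).
\]
Then $\varphi_{g,\id}$ is nonzero and supported in
$\{\sigma: g[\sigma]=g[\id]\}$. If $\sum_\sigma\alpha_\sigma x[\sigma]$ is an
identity of $W$, the substitution $x_i=w_{\pi(i)}$ gives
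$\sum_\sigma\alpha_\sigma\varphi_{g,\pi}(\sigma)=0$. Hence the matrix whose rows
are all the $\varphi_{g,\pi}$ has rank $r$ with $1\leq r\leq c_n(W)$.

This matrix has finitely many entries, so the subfield of $F$ which they generate
embeds in $\C$. An embedding changes neither the rank nor the positions of the
zero entries. We may therefore regard the matrix as complex. Let $P$ be the
orthogonal projection onto its row space; then (i) holds.

The left translations by elements of $\Sym(n)$ are unitary operators which
permute the rows, so they commute with $P$. Thus all diagonal entries of $P$ are
equal, and their sum is $\tr P=r$. Since $P$ is positive semidefinite,
$|p_{\sigma,\tau}|^2\leq p_{\sigma,\sigma}\,p_{\tau,\tau}=(r/n!)^2$.
\end{proof}

Next we count products of matrix units. For a positive integer $t$, let
$N_t(\sigma,\tau)$ be the number of $n$-tuples $u$ of $t\times t$ matrix units
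such that $u[\sigma]=u[\tau]\neq0$.

\begin{lemma}\label{lem:count}
For all positive integers $s$ and $t$ we have
$N_{st}(\sigma,\tau)=N_s(\sigma,\tau)N_t(\sigma,\tau)$ and
\[
\frac1{(n!)^2}\sum_{\sigma,\tau}N_t(\sigma,\tau)\leq t\,(n+1)^t.
\]
\end{lemma}

\begin{proof}
The matrix units of $M_{st}(\C)=M_s(\C)\otimes M_t(\C)$ correspond to pairs of
matrix units, multiplied componentwise. This gives the first assertion.

Renumbering the $u_i$ shows that $N_t(\sigma,\tau)=N_t(\id,\sigma^{-1}\tau)$. So
we must show that there are at most $n!\,t(n+1)^t$ pairs $(u,\tau)$ with
$u[\tau]=u[\id]\neq0$. Let $I_v$ be the set of $i$ for which $u_i$ has row index
$v$, and let $n_v=|I_v|$. There are at most $(n+1)^t$ possible vectors
$(n_1,\ldots,n_t)$. Fix one of them.

In a nonzero product of matrix units, the column index of each factor is the row
index of the next. Hence $u$ is determined by its sequence of row indices and the
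column index of $u_n$. This leaves at most $t\cdot n!/(n_1!\cdots n_t!)$ choices
for $u$.

Given $u$, the permutation $\tau$ is determined by the orders in which the
sequence $\tau(1),\ldots,\tau(n)$ runs through the sets $I_1,\ldots,I_t$. Indeed,
$\tau(1)$ is the first element of $I_v$, where $v$ is the row index of $u_1$, and
$\tau(j+1)$ is the first unused element of $I_v$, where $v$ is the column index
of $u_{\tau(j)}$. This leaves at most $n_1!\cdots n_t!$ choices for $\tau$.
Multiplying the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
Let $\rho$ be an irreducible unitary representation of $G$ of degree $d$, and
take $P$ and $r$ from Lemma \ref{lem:projection}. Fix $g\in G^n$ and
$1\leq i,j\leq d$. Let $D$ be the operator of multiplication by the function
$\psi(\sigma)=\rho(g[\sigma])_{ij}$. On the support of the function given by
Lemma \ref{lem:projection}(i), $\psi$ has the constant value $\psi(\id)$. That
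function is therefore an eigenvector of $PDP$ with eigenvalue $\psi(\id)$, and so
\[
|\psi(\id)|^2\leq\|PDP\|^2=\tr(PDPD^*)
=\sum_{\sigma,\tau}|p_{\sigma,\tau}|^2\,\psi(\sigma)\overline{\psi(\tau)}.
\]
Sum over $i$ and $j$. As $\rho(g[\id])$ is unitary, we obtain
\begin{equation}\label{eq:pointwise}
d\leq\sum_{\sigma,\tau}|p_{\sigma,\tau}|^2\,
\langle\rho(g[\sigma]),\rho(g[\tau])\rangle .
\end{equation}

Now average over $g\in G^n$. Each of $\rho(g_1),\ldots,\rho(g_n)$ occurs exactly
once on each side of the inner product. Applying \eqref{eq:schur} to these $n$
variables in turn gives
\[
\frac1{|G|^n}\sum_{g\in G^n}\langle\rho(g[\sigma]),\rho(g[\tau])\rangle
=\frac1{d^n}\sum_u\langle u[\sigma],u[\tau]\rangle
=\frac{N_d(\sigma,\tau)}{d^n},
\]
where $u$ ranges over the $n$-tuples of $d\times d$ matrix units. Thus
\eqref{eq:pointwise} yields
\[
\frac{d^{\,n+1}}{r}\leq\sum_{\sigma,\tau}q_{\sigma,\tau}N_d(\sigma,\tau),
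\qquad\text{where } q_{\sigma,\tau}=\frac{|p_{\sigma,\tau}|^2}{r}.
\]
The weights $q_{\sigma,\tau}$ add up to $1$, because $\|P\|^2=\tr P=r$. Each is
at most $r/(n!)^2$, by Lemma \ref{lem:projection}(ii). The convexity of
$y\mapsto y^k$ on $[0,\infty)$ and Lemma \ref{lem:count} now give
\[
\Bigl(\frac{d^{\,n+1}}{r}\Bigr)^{k}
\leq\sum_{\sigma,\tau}q_{\sigma,\tau}N_d(\sigma,\tau)^k
\leq\frac{r}{(n!)^2}\sum_{\sigma,\tau}N_{d^k}(\sigma,\tau)
\leq r\,d^k(n+1)^{d^k}.
\]
Since $r\leq c_n(W)$, this is the stated inequality. Taking $n$th roots and
letting $n\to\infty$ with $k$ fixed, we get $d^k\leq\exp(W)^{k+1}$. Taking $k$th
roots and letting $k\to\infty$, we get $d\leq\exp(W)$.
\end{proof}

By Theorems \ref{thm:codim} and \ref{thm:gluck}, $G$ has an abelian subgroup of
index at most $b(G)^K\leq\exp(W)^K$. This is the main theorem for finite groups.

\section{Proof of the main theorem: infinite groups}\label{sec:infinite}

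To apply the finite case we need enough finite quotients. As in \cite{AD}, they
come from the theorem of Curzio, Longobardi, Maj and Robinson \cite{CLMR} that a
finitely generated permutable group is abelian by finite. We include a proof,
which follows the standard method of considering finite conjugacy classes.

\begin{proposition}\label{prop:rf}
A finitely generated group $H$ which grades a PI-algebra $W$ nondegenerately is
residually finite.
\end{proposition}

\begin{proof}
For some $n$, the algebra $W$ satisfies a multilinear identity
$x[\id]=\sum_{\sigma\neq\id}\alpha_\sigma x[\sigma]$ of degree $n$. Given
$g\in H^n$, substitute elements $w_i\in W_{g_i}$ with $w[\id]\neq0$ and compare
homogeneous components. This shows that
\begin{equation}\label{eq:permutable}
\text{for every $g\in H^n$ there is $\sigma\neq\id$ with $g[\sigma]=g[\id]$.}
\end{equation}

Let $\Delta$ be the normal subgroup of $H$ consisting of the elements whose
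centralizer has finite index. Suppose that $[H:\Delta]$ is infinite. Starting
with the empty tuple, we construct for every $l$ a tuple $(g_1,\ldots,g_l)$ such
that:
\begin{enumerate}
\item[(a)] no nonempty product of entries with distinct indices, in any order,
lies in $\Delta$;
\item[(b)] no nontrivial rearrangement of the tuple has product $g_1\cdots g_l$.
\end{enumerate}
Given such a tuple, consider $(x,g_1,\ldots,g_l)$ with $x\in H$. Below, $y$ and
$z$ denote possibly empty products of $g_i$'s with distinct indices; there are
finitely many such products.

If (a) fails for the new tuple, then $yxz\in\Delta$ for some $y,z$, which
confines $x$ to a coset of $\Delta$. If (b) fails, then
$yxz=xg_1\cdots g_l$ for some nontrivial rearrangement $yxz$. By (b) for the old
tuple $y$ is nonempty, so $y\notin\Delta$ by (a). The equation
$x^{-1}yx=g_1\cdots g_lz^{-1}$ then confines $x$ to a coset of $C_H(y)$, a
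subgroup of infinite index. By Lemma \ref{lem:neumann} some $x$ avoids all these
cosets, so the construction continues. At $l=n$ it contradicts
\eqref{eq:permutable}.

Hence $\Delta$ has finite index, and so it is finitely generated. Its center is
the intersection of $\Delta$ with the centralizers of finitely many generators,
and therefore also has finite index in $H$. This center is a finitely generated
abelian group, hence residually finite. It follows that $H$ is residually finite.
\end{proof}

It remains to assemble the abelian subgroups of the finite quotients. We encode
them as colorings and use compactness, in the manner of de Bruijn and Erd\H{o}s
\cite{BE}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M=\lfloor\exp(W)^K\rfloor$. For $S\subseteq G$, call a coloring
$\kappa:S\to\{1,\ldots,M\}$ \textit{admissible} if the elements $x^{-1}y$, with
$x,y\in S$ and $\kappa(x)=\kappa(y)$, commute with one another.

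Every finite set $S$ has an admissible coloring. Indeed, $H=\langle S\rangle$ is
residually finite, by Proposition \ref{prop:rf} applied to $W_H$. So there is a
homomorphism $\theta$ of $H$ onto a finite group $Q$ whose kernel contains no
nontrivial commutator of two elements of $S^{-1}S$. By Observation
\ref{obs:sections} and section \ref{sec:finite}, $Q$ has an abelian subgroup $A$
of index at most $M$. Color $x\in S$ by the coset $\theta(x)A$. The elements
$x^{-1}y$ with $x,y$ of equal color are mapped into $A$. Their commutators
therefore lie in $\ker\theta$, and so are trivial.

For each finite $S$, the colorings of $G$ which are admissible on $S$ thus form a
nonempty closed subset of the compact space $\{1,\ldots,M\}^G$. These subsets
shrink as $S$ grows, so they have a common point $\kappa$, which is an admissible
coloring of $G$. The subgroup
\[
U=\langle\, x^{-1}y : \kappa(x)=\kappa(y)\,\rangle
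\]
is abelian, since its generators commute. Elements of equal color lie in the same
left coset of $U$, and hence $[G:U]\leq M\leq\exp(W)^K$.
\end{proof}

\begin{remark}
The classification of finite simple groups enters only through Theorem
\ref{thm:gluck}. Isaacs and Passman \cite{IP} proved without it that a finite
group $G$ has an abelian subgroup of index bounded by some function of $b(G)$.
With their result in place of Gluck's, the same proof bounds $[G:U]$ by a
function of $\exp(W)$. So Gluck's theorem serves only to make the bound
polynomial.
\end{remark}

\section{Two examples}\label{sec:examples}

Both examples are well known. They explain the appearance of Gluck's theorem and
of the complex numbers in the proof.

\begin{example}\label{ex:gluck}
For a finite group $G$, the natural grading of $\C G$ is nondegenerate. This
algebra has the same identities as its largest simple component $M_{b(G)}(\C)$,
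so $\exp(\C G)=b(G)^2$ (see \cite{GZ}). Thus the main theorem implies Theorem
\ref{thm:gluck}, with the constant $2K$.
\end{example}

\begin{example}
Characteristic zero was used only in Lemma \ref{lem:projection}, to gain access
to an inner product, and it cannot be dropped. Let $G$ be the central product of
infinitely many dihedral groups of order $8$, so that
$[G,G]=Z(G)=\{1,z\}$. Let $L$ be a field of characteristic $2$. All additive
commutators of $LG$ lie in the ideal $(1+z)LG$, whose square is zero. Hence the
nondegenerately graded algebra $LG$ satisfies $[x_1,x_2][x_3,x_4]=0$.

Yet $G$ has no abelian subgroup $U$ of finite index. Otherwise, since all
centralizers have index at most $2$, intersecting $U$ with the centralizers of a
set of coset representatives would give a central subgroup of finite index. This
is impossible, as $G$ is infinite and $|Z(G)|=2$.
\end{example}

\end{document}
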